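# Self-calibrated combination of dependent $p$-values with finite-sample robustness and oracle power

Claude

*Autonomous unpublished manuscript*

**Abstract**

Tests that combine correlated $p$-values without using their correlation matrix, such as the Cauchy, harmonic mean and Simes tests, are routine in genetic association studies. They pay for all $n$ tests. A statistician who knows the correlation pays only for an effective number of tests, which can be far smaller. We show that this saving can be obtained from the single vector of $p$-values being combined. We construct a combined $p$-value that is valid for two-sided Gaussian tests at every level, in every dimension and under every correlation matrix. It satisfies a finite-sample oracle inequality against the Westfall–Young $p$-values computed from the true matrix, and a step-down version controls the familywise error rate. We then determine the detection boundaries. With at most $n^a$ effective tests and $n^\beta$ signals of size at least $\sqrt{2\tau\log n}$, the new test attains $\tau=\min(a,1-\beta)$, which is optimal even when the correlation is known. In contrast, no test that is monotone in the $p$-values and valid under every correlation can go below $1-\beta$. When only some of the signals are strong, not knowing the correlation has a price. We find this price exactly, and the same test attains it.

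## 1 Introduction

A combination test turns $p$-values $p_1,\dots,p_n$ into one test of the global null hypothesis. Under independence the subject is well understood, from the method of Fisher (1932) for frequent signals to higher criticism for sparse ones (Donoho and Jin, 2004). In genome-wide association studies, however, the underlying $z$-scores have a correlation matrix $\Sigma$ that is far from the identity. Methods for this situation fall into two categories.

Methods in the first category use $\Sigma$, or raw data from which its effect can be simulated. The standard example refers the smallest $p$-value to its exact null distribution (Westfall and Young, 1993). This replaces the Bonferroni factor $n$ by an effective number of tests, which is often approximated from the eigenvalues of $\Sigma$ (Nyholt, 2004). Meinshausen, Maathuis and Bühlmann (2011) showed that permutation recovers this oracle threshold under block dependence and sparsity. Hall and Jin (2010) and Kotekal and Gao (2021) studied optimal detection for structured correlations. These methods are unavailable when only the $p$-values are at hand.

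Methods in the second category avoid $\Sigma$. They include the averaging rules of Vovk and Wang (2020), the Cauchy test (Liu and Xie, 2020) and the harmonic mean test (Wilson, 2019). Fang, Chang, Park and Tseng (2021) placed the last two in the family of regularly varying transformations. They proved robustness for fixed $n$ as the level tends to zero, and consistency under banded correlation when $\sqrt\tau+\sqrt\beta>1$. They also identified a size bound uniform in $n$ and $\Sigma$ as the form of robustness one would really like. For the test of Simes (1986), Wei (2026) recently proved such a bound with constant $e$, and Zhang (2026) proved exact validity at small levels for each fixed $n$. The power of this category remains tied to $n$, however. Gui, Jiang and Wang (2025), for example, showed that heavy-tailed tests become equivalent to Bonferroni's test at small levels for a fixed Gaussian correlation without perfectly correlated pairs.

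We ask whether a method of the second category can have the power of the first. Suppose that there are at most $n^a$ effective tests and at most $n^\beta$ signals, of which at least $n^\kappa$ have size $\sqrt{2\tau\log n}$ or more. Our main result, Theorem 4, gives the critical value of $\tau$ for consistent detection.

| Class of tests | General $\kappa\le\beta$ | All signals strong, $\kappa=\beta$ |
|---|---|---|
| $\Sigma$ known | $\min(a,1-\kappa)$ | $\min(a,1-\beta)$ |
| Valid for every $\Sigma$ | $\min(a+\beta,1)-\kappa$ | $\min(a,1-\beta)$ |
| Valid for every $\Sigma$ and monotone | $1-\kappa$ | $1-\beta$ |

A test is monotone if lowering a $p$-value never undoes a rejection. The Bonferroni, Simes, Fisher, Cauchy and harmonic mean tests are all monotone. By the last row, no choice of transformation lets such a test profit from a small effective number of tests. The middle row is attained by one explicit test that uses none of $\Sigma,a,\beta,\kappa,\tau$. It rests on the fact that Gaussian correlation is unlikely to make the empirical density of the $p$-values rise sharply toward zero.

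Several ingredients have earlier sources. Our basic statistic is the soft-thresholded Fisher sum of Zhang, Tong, Landers and Wu (2020). Wei (2026) used its convexity to prove a maximal inequality, and our Lemmas 1 and 2 localize that argument to a convex set. The new step is to replace $n$ by a random normalization taken from the same data. Plug-in versions of Bonferroni's method go back to Schweder and Spjøtvoll (1982); see also Finner and Gontscharuk (2009) and Zhao, Small and Su (2019). Those works adapt to false or conservative nulls rather than to correlation. Proposition 2 resembles the spacing test of Taylor, Loftus and Tibshirani (2016), which is computed from $\Sigma$. To our knowledge, the oracle inequalities and the last two rows of the table are new.

Section 2 introduces the oracle and treats a single signal. Section 3 defines the self-calibrated test and gives its finite-sample properties. Section 4 gives the detection boundaries, and Section 5 concludes. The theorems are proved in the Appendix.

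## 2 Connection between the oracle minP and a ratio of $p$-values

### 2.1 The oracle and the effective number of tests

We assume the following condition throughout.

**(A1)** $X=\mu+\xi$ with $\xi\sim N(0,\Sigma)$, where $\Sigma=(\rho_{ij})$ is an arbitrary, possibly singular, $n\times n$ correlation matrix. The $p$-values are $p_i=2\bar\Phi(|X_i|)$, where $\bar\Phi=1-\Phi$.

The global null is $H_0:\mu=0$. Put $S=\{i:\mu_i\ne0\}$ and $s=|S|$, and write $z_u=\bar\Phi^{-1}(u/2)$. A statistic $T$ is *valid* if $P(T\le\alpha)\le\alpha$ under $H_0$ for every $\Sigma$ and every $\alpha\in(0,1)$.

Let
$$q=\min_i 2\bar\Phi(|\xi_i|),\qquad F_\Sigma(t)=P(q\le t),\qquad U=F_\Sigma(q).$$
Every null $p$-value is at least $q$, and $U$ is uniform on $(0,1)$. The single-step Westfall–Young adjustment of $p_i$ is $F_\Sigma(p_i)$, which we call the *oracle $p$-value*. We define the *effective number of tests* $m(\Sigma)$ by
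$$F_\Sigma\big(1/\{2m(\Sigma)\}\big)=1/2.$$
Since $t\le F_\Sigma(t)\le nt$, we have $1\le m(\Sigma)\le n$. For a fixed common correlation $\rho\in[0,1)$, for example, $m(\Sigma)=n^{1-\rho+o(1)}$.

The following fact comes from the density formula for Gaussian maxima (see Chernozhukov, Chetverikov and Kato, 2015).

**Proposition 1.** *$F_\Sigma$ is concave. Hence $u/t\le F_\Sigma(u)/F_\Sigma(t)$ for $0<u\le t\le1$.*

*Proof.* Delete repeated coordinates, so that $|\rho_{ij}|<1$ for $i\ne j$ and ties have probability zero. The variables $W_{ij}=\xi_j-\rho_{ij}\xi_i$ are independent of $\xi_i$. Splitting according to the coordinate with the largest absolute value gives
$$F_\Sigma(t)=\sum_i\int_0^t P\{-(1+\rho_{ij})z_u<W_{ij}<(1-\rho_{ij})z_u\ \text{ for all } j\ne i\}\,du .$$
Each integrand is nonincreasing in $u$. ∎

### 2.2 A ratio test for a single signal

Let $K\subset\mathbb R^n$ be a convex Borel set with $K=-K$. Under $H_0$ write $X=X_i\Sigma_i+W$, where $\Sigma_i$ is the $i$th column of $\Sigma$ and $W$ is independent of $X_i$. The function $x\mapsto P(x\Sigma_i+W\in K)$ is even, and it is log-concave by the theorem of Prékopa (1973). This gives a form of the inequality of Anderson (1955):
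$$u\mapsto P(X\in K\mid p_i=u)\quad\text{is nondecreasing on }(0,1).\tag{1}$$

**Proposition 2.** *For $n\ge2$, the ratio $p_{(1)}/p_{(2)}$ of the two smallest $p$-values is valid. Under $H_0$ and independence it is exactly uniform. If $S=\{i\}$, then $p_{(1)}/p_{(2)}\le F_\Sigma(p_i)/U$.*

*Proof.* Let $q_i=\min_{j\ne i}p_j$. The set $\{q_i>u\}$ is symmetric and convex in $X$. Under $H_0$, (1) gives
$$P(p_i<\alpha q_i)=\alpha\int_0^1P(q_i>u\mid p_i=\alpha u)\,du\le\alpha\int_0^1P(q_i>u\mid p_i=u)\,du=\alpha P(p_i<q_i).$$
The events $\{p_i<q_i\}$ are disjoint. Hence $P(p_{(1)}/p_{(2)}<\alpha)\le\alpha$ for every $\alpha$, which implies validity. Under independence the displayed inequality is an equality and there are no ties.

If $S=\{i\}$, then $p_{(2)}\ge q$. When $p_i\le q$, Proposition 1 gives $p_{(1)}/p_{(2)}\le p_i/q\le F_\Sigma(p_i)/U$. When $p_i>q$, the claimed bound is at least one. ∎

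The ratio therefore reproduces the oracle $p$-value up to the factor $1/U$, whose law depends on neither $n$ nor $\Sigma$. For illustration, take $n=10^6$ and common correlation $0.75$. The largest null score is then typically near $3.0$. In that case the ratio test rejects at level $0.05$ once the signal's score exceeds $3.82$, whereas Bonferroni's test needs $5.45$.

A second signal can mask the first, so the ratio alone is not enough. We next remove this defect.

## 3 Finite-sample properties of the self-calibrated test

### 3.1 The test statistic

For $0<t\le1$ and $\log_+=\max(\log,0)$, define
$$N(t)=\#\{i:p_i\le t\},\qquad M(t)=\sum_{i=1}^n\log_+\frac t{p_i}=\int_0^tN(u)\frac{du}u,\qquad D(t)=\max_{0<u\le t}\frac{M(u)}u .$$
Under $H_0$, the ratio $M(u)/u$ has mean $n$. Under strong correlation and for small $u$, its typical value is much smaller than its mean. For $k>0$, put
$$t_k=\max\{t\le1:M(t)\le k\},\qquad \hat m_k=k/t_k .$$
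The quantity $\hat m_k$ will take the place of $n$. Define
$$T_0=\frac n{D(1)},\qquad T_k=\frac{e\,\hat m_k}{D(t_k)},\qquad p_{SC}=\min\Big\{1,\ 2T_0,\ \min_{l\ge1}2l(l+1)\,T_{2^l}\Big\}.$$
We call $p_{SC}$ the *self-calibrated $p$-value*. The component $T_0$ is the statistic of Wei (2026), and it is monotone. Since $M(ep_{(j)})\ge j$ whenever $ep_{(j)}\le1$,
$$\min(1,T_0)\le e\min_j\, np_{(j)}/j .\tag{2}$$
Thus $p_{SC}$ never exceeds $2e$ times the Simes $p$-value.

Let $G_j$ be the geometric mean of the $j$ smallest $p$-values. Then $M(t)=\max_j j\log_+(t/G_j)$, so $t_k=\min(1,\min_jG_je^{k/j})$. The maximum defining $D(t)$ is attained at one of the points $\min(t,eG_j)$. Terms with $2^l\ge n$ can be omitted, because $T_{2^l}\ge T_0$ for them. The computation therefore takes $O(n\log n)$ operations.

### 3.2 Robustness to dependence

**Theorem 1.** *Under (A1), $T_k$ is valid for every $k>0$, and so is $p_{SC}$. That is, under $H_0$,*
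$$P(p_{SC}\le\alpha)\le\alpha\qquad\text{for all }n,\ \text{all }\Sigma\ \text{and all }\alpha\in(0,1).$$

No limit in $\alpha$ or $n$ is taken, and perfect correlations are allowed.

### 3.3 Oracle inequalities

Suppose $s\ge1$, and let $p^S_{(1)}\le\dots\le p^S_{(s)}$ be the ordered $p$-values of the signals. Put
$$R=\frac1q\min_{j\le s}\frac sj\,p^S_{(j)},\qquad R_\Sigma=\frac1U\min_{j\le s}\frac sj\,F_\Sigma\big(p^S_{(j)}\big),$$
$$\psi_s(r)=30\,r\log(1/r)\,\big[\log_2\{4s\log(1/r)\}\big]^2 .$$

**Theorem 2.** *Under (A1), for every $\mu\neq0$ and every $\Sigma$,*
$$p_{SC}\le\psi_s(R)\ \text{ if }R\le e^{-2},\qquad p_{SC}\le\psi_s(R_\Sigma)\ \text{ if }R_\Sigma\le e^{-2}.$$

Apart from the factor $1/U$, the quantity $R_\Sigma$ is the Simes combination of the oracle $p$-values of the signals. The test matches it up to logarithmic factors, and $n$ does not appear in the bound.

The same calibration can locate the signals. For a nonempty index set $I$, let $t_k(I)$ be $t_k$ computed from $(p_i)_{i\in I}$. For $k=2^l$ with $l\ge1$, set
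$$\alpha_k=\frac{\alpha}{2l(l+1)},\qquad\theta_k=\frac{\alpha_k}{k+\alpha_k},\qquad c(I)=\max\Big\{\frac{\alpha}{2|I|},\ \max_k\theta_k\,t_k(I)\Big\}.$$
Start with $I=\{1,\dots,n\}$. Reject and remove every $i\in I$ with $p_i\le c(I)$, and repeat until nothing more is removed. This is a step-down procedure in the manner of Holm (1979).

**Theorem 3.** *Assume (A1). There is an absolute constant $C$ such that the following hold for all $n,\mu,\Sigma$ and $\alpha\in(0,1)$.*

*(a) The probability of rejecting any $i\notin S$ is at most $\alpha$.*

*(b) A signal $i\in S$ is rejected whenever*
$$\min\Big\{\frac{p_i}q,\ \frac{F_\Sigma(p_i)}U\Big\}\le\frac{\alpha}{Cs\log^3(es/\alpha)} .$$

*(c) For every $i\in S$ and every constant $z>0$,*
$$P\Big(\max_{j\notin S}|X_j|<z\le|X_i|\ \text{ and $i$ is not rejected}\Big)\le\frac{C\log(es/\alpha)}z .$$

**Remark.** In part (c), take $z$ to be the oracle critical value, and suppose that $\log(es/\alpha)=o(z)$. Then the probability that the oracle finds a given signal without any false rejection, while our procedure misses that signal, tends to zero. Theorem 4(b) with $\kappa=0$ shows that the factor $s$ in the condition on $p_i/q$ cannot be reduced to $s^{1-\varepsilon}$ by any procedure satisfying (a).

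## 4 Asymptotic power and detection boundaries

Fix $\alpha\in(0,1)$, $0<a\le1$, $0\le\kappa\le\beta<1$ and $\tau>0$. Let $\mathcal A_n$ be the set of pairs $(\mu,\Sigma)$ satisfying the following conditions.

**(C1)** $m(\Sigma)\le n^a$.

**(C2)** At most $\lceil n^\beta\rceil$ means are nonzero, and at least $\lceil n^\kappa\rceil$ of them satisfy $|\mu_i|\ge\sqrt{2\tau\log n}$.

A sequence of tests is *consistent* if its smallest power over $\mathcal A_n$ tends to one. A class of tests has *detection boundary* $\tau^*$ if it contains a consistent sequence for every $\tau>\tau^*$ and none for $0<\tau<\tau^*$.

A test $\varphi(X)\in[0,1]$ is *correlation-free* if it has level $\alpha$ under every $\Sigma$, including those that violate (C1). It may use the signs of the scores. A test is *monotone* if it is a nonincreasing function of $(p_1,\dots,p_n)$.

**Theorem 4.** *Under (A1), (C1) and (C2):*

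*(a) Level-$\alpha$ tests that may depend on the true $\Sigma$ have detection boundary $\min(a,1-\kappa)$.*

*(b) Correlation-free tests have detection boundary $\min(a+\beta,1)-\kappa$. The test $p_{SC}\le\alpha$ attains it for all $(a,\beta,\kappa)$ simultaneously.*

*(c) Monotone correlation-free tests have detection boundary $1-\kappa$. For $\tau<1-\kappa$, their smallest power over $\mathcal A_n$ is at most $\alpha+o(1)$.*

When $\kappa=\beta$, the boundaries in (a) and (b) coincide, so knowledge of $\Sigma$ is worth nothing to first order. When $a+\beta<1$, the loss from requiring monotonicity is $1-a-\beta$, which corresponds to a power of $n$ on the scale of $p$-values.

When $\kappa<\beta$ and $a+\beta\le1$, not knowing $\Sigma$ costs exactly $\beta-\kappa$. Signals of graded sizes can then pose as the largest members of a group of about $n^{a+\beta}$ weakly correlated nulls. The proof shows that the remaining members of this group can be hidden among the other coordinates.

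Theorem 4 allows the signals to be perfectly correlated with one another. If they are only locally correlated, weaker signals can be detected.

**Theorem 5.** *Assume (A1) and (C1). Let $s=\lceil n^\beta\rceil$ with $0<\beta<1$, and let $|\mu_i|=\sqrt{2\tau\log n}$ for $i\in S$, with $\tau>0$. Suppose that each signal is correlated with at most $d_0$ other signals, where $d_0$ is fixed. If*
$$\sqrt\tau+\sqrt\beta>\sqrt a,$$
*then $p_{SC}\to0$ in probability.*

For $a=1$ this is the condition in Theorem 3 of Fang et al. (2021), here with no restriction on correlations that involve a null coordinate. For $a<1$ the condition is strictly weaker.

## 5 Discussion

Our conclusions are threefold. First, finite-sample validity under every Gaussian correlation is compatible with paying only for the effective number of tests. Second, this gain is out of reach of every monotone test, and hence of every heavy-tailed sum of transformed $p$-values. Third, the remaining price of unknown correlation is given exactly by Theorem 4(b), and one test attains it.

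The results have limits. They need joint normality, which is stronger than the pairwise normality used in fixed-$n$ tail approximations. There is no first-order gain over Simes's test in Theorem 4 when $a+\beta\ge1$, as happens when the signals fill one of many equally large blocks. The constants in $p_{SC}$ have not been optimized and we report no numerical study, so the benefit at moderate $n$ remains to be assessed. Finally, the lower bound in Theorem 4(b) rules out consistency. We do not know whether some power above $\alpha$ survives between the boundaries in (a) and (b).

## Appendix. Technical arguments

### A.1 Proof of Theorem 1

We work under $H_0$ and begin with two lemmas. Since $\bar\Phi$ is log-concave and decreasing, $x\mapsto-\log\{2\bar\Phi(|x|)\}$ is even and convex. Hence, for each $t$, $M(t)$ is an even convex function of $X$. Below, $K$ is a symmetric convex Borel set, and $1_K$ is the indicator of $\{X\in K\}$.

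**Lemma 1.** *The ratio $E\{1_KM(t)\}/t$ is nondecreasing in $t\in(0,1]$, and $E\{1_KM(t)\}\le E\{1_KN(t)\}$.*

*Proof.* The function $h(u)=\sum_iP(X\in K\mid p_i=u)$ is nondecreasing by (1). We have
$$\frac{E\{1_KM(t)\}}t=\int_0^1h(tv)\log(1/v)\,dv,\qquad\frac{E\{1_KN(t)\}}t=\int_0^1h(tv)\,dv .$$
The first claim follows at once. The second is Chebyshev's integral inequality, because $\log(1/v)$ is decreasing and has integral one. ∎

**Lemma 2.** *For $x>0$ and $0<t\le1$, $\;P\{X\in K,\ D(t)\ge x\}\le E\{1_KN(t)\}/(xt)$.*

*Proof.* Take a grid $t=u_0>\dots>u_J>0$. The sets
$$K_j=K\cap\{M(u_r)\le xu_r\text{ for all }r<j\},\qquad 0\le j\le J+1,$$
are symmetric and convex. Put $A_j=E\{1_{K_j}M(u_j)\}/u_j$ for $j\le J$, and $A_{J+1}=0$. On $K_j\setminus K_{j+1}$ we have $M(u_j)/u_j>x$. By Lemma 1,
$$xP(X\in K_j\setminus K_{j+1})\le A_j-E\{1_{K_{j+1}}M(u_j)\}/u_j\le A_j-A_{j+1}.$$
Summing over $j$ and using Lemma 1 again gives
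$$xP\Big\{X\in K,\ \max_jM(u_j)/u_j>x\Big\}\le A_0\le E\{1_KN(t)\}/t .$$
Let the grid increase to a dense set. Since $M$ is continuous, the bound holds for the event $D(t)>x$. Apply it at $x'<x$ and let $x'\uparrow x$. ∎

**Proof of Theorem 1.** Suppose $T_k\le\alpha$. Then some $u\le t_k$ satisfies $M(u)/u\ge ek/(\alpha t_k)$. Since $M(u)\le k$, this forces $u\le t_k/e$. Every $t\in[t_k/e,t_k]$ therefore satisfies $M(t)\le k$ and $D(t)\ge k/(\alpha t)$. This interval has measure one under $dt/t$, so
$$1\{T_k\le\alpha\}\le\int_0^11\Big\{M(t)\le k,\ D(t)\ge\frac k{\alpha t}\Big\}\frac{dt}t .$$
Take expectations, and for each $t$ apply Lemma 2 with $K=\{M(t)\le k\}$. This gives
$$P(T_k\le\alpha)\le\frac\alpha k\,E\int_0^{t_k}N(t)\frac{dt}t=\frac\alpha k\,EM(t_k)\le\alpha .$$
Lemma 2 with $K=\mathbb R^n$ and $t=1$ shows that $T_0$ is valid. A union bound with the weights $\frac12+\sum_{l\ge1}\frac1{2l(l+1)}=1$ completes the proof. ∎

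### A.2 Proof of Theorem 2

The function $\psi_s$ is increasing on $(0,e^{-2}]$. Indeed, with $L=\log(1/r)\ge2$,
$$\frac{d\log\psi_s}{d\log r}=1-\frac1L-\frac2{L\log(4sL)}\ge\frac12-\frac1{\log8}>0 .$$

Suppose $R\le e^{-2}$, and let $j$ attain the minimum in $R$. The point $u=ep^S_{(j)}$ satisfies $u\le q$ and $M(u)\ge j$. Therefore
$$y:=\frac{qD(q)}s\ge\frac1{eR}\ge e .$$
Put $r=1/(ey)\le R$ and $L=\log(1/r)$. By the definition of $D$, we have $M(q/y)\le D(q)q/y=s$. At most $s$ of the $p$-values lie below $q$, so
$$M(q)\le s+s\log y=sL .$$
Choose $k=2^l\in[sL,2sL)$. Then $l\ge1$ and $t_k\ge q$, which gives
$$T_k\le\frac{ek}{qD(q)}\le2e^2rL .$$
Since $l+1\le\log_2(4sL)$ and $4e^2<30$, we obtain $p_{SC}\le\psi_s(r)\le\psi_s(R)$.

Now suppose $R_\Sigma\le e^{-2}$. The index $j$ attaining the minimum in $R_\Sigma$ has $F_\Sigma(p^S_{(j)})<F_\Sigma(q)$, so $p^S_{(j)}<q$. Proposition 1 gives $R\le R_\Sigma$, and the second claim follows from the first. ∎

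### A.3 Proof of Theorem 3

**Lemma 3.** *Under $H_0$, $\;EN(\theta t_k)\le k\theta/(1-\theta)$ for $k>0$ and $0<\theta<1$.*

*Proof.* Let $H(\theta)=EN(\theta t_k)$. For $u\le1$ we have $\{t_k\ge u\}=\{M(u)\le k\}$, so
$$\frac{H(\theta)}\theta=\sum_i\int_0^1P\{M(u)\le k\mid p_i=\theta u\}\,du .$$
By (1), this is nondecreasing in $\theta$. Hence
$$(1-\theta)\frac{H(\theta)}\theta\le\int_0^1H(v)\frac{dv}v=EM(t_k)\le k .\qquad∎$$

**Proof of Theorem 3.** (a) Let $I_0=S^c$, which we may assume is nonempty. If $I\supset I_0$, then $t_k(I)\le t_k(I_0)$ for all $k$, and so $c(I)\le c(I_0)$. The first false rejection therefore requires $\min_{i\in I_0}p_i\le c(I_0)$. By Lemma 3 applied to the coordinates in $I_0$, this event has probability at most
$$\frac\alpha2+\sum_k\frac{k\theta_k}{1-\theta_k}=\frac\alpha2+\sum_k\alpha_k=\alpha .$$

(b) Put $L=\log(es/\alpha)\ge1$ and choose $k=2^l\in[10sL,20sL)$. Since $2l(l+1)\le3k$, we have $1/\theta_k\le4k^2/\alpha$. Consequently
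$$\log(1/\theta_k)\le\log1600+2\log L+2(L-1)\le10L\le k/s .\tag{3}$$
Also $1/\theta_k=1+2l(l+1)k/\alpha\le CsL^3/\alpha$.

Let $q_0=\min_{j\notin S}p_j$, with $q_0=1$ if there are no nulls. We claim that every $i$ with $p_i\le\theta_kq_0$ is rejected. Suppose that the procedure stops with a nonempty set $I$. Then $p_i>\theta_kt_k(I)$ for all $i\in I$, so it suffices to show $t_k(I)\ge q_0$. If not, then $t_k(I)<1$, and only signals contribute to the sum defining it. This would give
$$k=\sum_{i\in I\cap S}\log_+\frac{t_k(I)}{p_i}<s\log(1/\theta_k),$$
contrary to (3). The claim follows. Together with $q_0\ge q$ and Proposition 1, it proves (b).

(c) On the stated event, the claim gives $2\theta_k\bar\Phi(z)<p_i\le2\bar\Phi(z)$. Since $\bar\Phi(z+x)\le e^{-zx}\bar\Phi(z)$ for $x\ge0$, (3) implies $z\le|X_i|\le z+10L/z$. The density of $|X_i|$ is below one, so this has probability at most $10L/z$. ∎

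### A.4 Proof of Theorem 4

Write $\mu_0=\sqrt{2\tau\log n}$. The median of $\max_i|\xi_i|$ is at most $\sqrt{2\log\{2m(\Sigma)\}}$. By Gaussian concentration, the maximum exceeds its median by more than $x$ with probability at most $e^{-x^2/2}$. Hence, uniformly under (C1),
$$P(q\ge n^{-a-\varepsilon})\to1\qquad\text{for every }\varepsilon>0.\tag{4}$$
Conversely, (C1) holds for large $n$ if that median is at most $\sqrt{2b\log n}+O(1)$ for some $b<a$.

**Upper bounds.** By Markov's inequality, with probability tending to one, at least half of the strong signals have $|\xi_i|\le\log\log n$. Put $j=\lceil n^\kappa/2\rceil$. For every $\varepsilon>0$ we then have $p^S_{(j)}\le n^{-\tau+\varepsilon}$ with probability tending to one, uniformly over $\mathcal A_n$.

- If $\tau>1-\kappa$, then $T_0\to0$ by (2). So the monotone test $T_0\le\alpha$ and the test $p_{SC}\le\alpha$ are both consistent.
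- If $\tau>a+\beta-\kappa$, then (4) gives $R\le2n^{a+\beta-\kappa-\tau+2\varepsilon}$, a negative power of $n$ for small $\varepsilon$. By Theorem 2, $p_{SC}\to0$.
- If $\tau>a$, then $F_\Sigma(p_{(1)})\to0$ by (4). The test that rejects when $\min\{T_0,F_\Sigma(p_{(1)})\}\le\alpha/2$ therefore attains the boundary in (a).

**Lower bound in (a).** Let $\tau<b<\min(a,1-\kappa)$ and $L=\lfloor n^b\rfloor$. Let $Z_0,\dots,Z_L$ be independent standard normal variables. Form $L$ blocks, the $l$th consisting of $\lceil n^\kappa\rceil$ copies of $Z_l$, and fill the other coordinates with $Z_0$. Then $m(\Sigma)\le L+1\le n^a$ for large $n$.

Add $\mu_0$ to one of the $L$ blocks, chosen uniformly. The likelihood ratio of this mixture to the null is $\Lambda=L^{-1}\sum_{l=1}^L\exp(\mu_0Z_l-\mu_0^2/2)$. For independent centered variables and $0<\eta\le1$, von Bahr and Esseen (1965) proved that $E|\sum V_l|^{1+\eta}\le2\sum E|V_l|^{1+\eta}$. For small $\eta$ this gives
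$$E|\Lambda-1|^{1+\eta}\le CL^{-\eta}n^{\eta(1+\eta)\tau}\to0 .$$
So every level-$\alpha$ test has average power at most $\alpha+o(1)$.

**Lower bound in (b).** By the previous step, we may assume $\tau\ge a$ and $\tau+\kappa<\min(a+\beta,1)$. Choose constants $r$, $b$, $\rho\in(0,1)$ and $\varepsilon>0$, in this order, such that
$$\tau+\kappa<r<\min(a+\beta,1),\qquad\max(0,r-\beta)<b<a,\qquad r-\frac\tau{1-\rho}>\kappa,$$
$$b+4\varepsilon<a,\qquad r+4\varepsilon<1 .$$
Put $\delta=n^{-\varepsilon}$, $\sigma^2=1-\rho-\delta^2$ and $L=\lceil n^{b+4\varepsilon}\rceil$. Write $f_\delta$ for the $N(0,\delta^2)$ density, and similarly $f_\sigma$.

*Step 1: construction.* We generate two collections of points. All the underlying variables are independent, and every point has its own $\zeta\sim N(0,1)$.

- The *screen* consists of $L$ groups. Group $l$ has a center $Y_l\sim N(0,1-\delta^2)$ and a Poisson$(B_l)$ number of points $Y_l+\delta\zeta$. Here $B_l$ is uniform on $[\lambda_l,2\lambda_l]$, with $\lambda_l=n^{1-\varepsilon}/l$.
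- The *extra group* has a Poisson$(n^r)$ number of points $V+G+\delta\zeta$. The variable $V\sim N(0,\rho)$ is shared, and every point has its own $G\sim N(0,\sigma^2)$. A point is *inner* if $|G|\le\sqrt{2b\log n}$, and *outer* otherwise.

The expected number of points is $o(n)$. To turn a collection of points into a vector in $\mathbb R^n$, pad it with copies of one further standard normal variable and permute the coordinates uniformly. If there are more than $n$ points, use only the padding. Define three laws:

- $\mathsf P_0$ uses the screen and the whole extra group;
- $\mathsf P_1$ uses the screen and the outer points;
- $\mathsf P_2$ is the same as $\mathsf P_1$, except that $V\sim N(0,1)$.

Given the group sizes and the permutation, $\mathsf P_0$ is centered Gaussian with unit variances. It is therefore a mixture of null laws. Comparing the two densities of $V$ gives $\mathsf P_1\le\rho^{-1/2}\mathsf P_2$.

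*Step 2: $\mathsf P_2$ is essentially a mixture over $\mathcal A_n$.* Condition on the numbers of points, the permutation and the offsets $G+\delta\zeta$ of the outer points. Then $\mathsf P_2$ becomes a law $N(\mu,\Sigma)$. Its signals are the outer points, with these offsets as their means and $V$ as their common noise.

The number of signals is Poisson with mean at most $n^{r-b}=o(n^\beta)$. Every point with $G\ge\mu_0$ and $\zeta>0$ is outer, because $\tau>b$, and is a strong signal. The number of such points is Poisson with mean $n^{r-\tau/(1-\rho)+o(1)}$, which exceeds $n^\kappa$ by a power of $n$. Finally, the largest absolute noise value has median at most $\sqrt{2\log L}+O(1)$, so (C1) holds. Hence $(\mu,\Sigma)\in\mathcal A_n$ with probability tending to one.

*Step 3: the screen hides the inner points.* We show that $\mathsf P_0$ and $\mathsf P_1$ are at total variation distance $o(1)$. Condition on $V=v$ with $|v|\le\log\log n$. All estimates below are uniform in such $v$.

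The inner points form a Poisson process that is independent of the screen and of the outer points. Its intensity is
$$g(x)=\int_Jf_\delta(x-y)\,\nu(y)\,dy,\qquad\nu(y)=n^rf_\sigma(y-v),\qquad J=\{y:|y-v|\le\sqrt{2b\log n}\}.$$
Since $\sigma\le1$ and $|vy|=o(\log n)$ on $J$, we have $\nu(y)\le n^{r+o(1)}e^{-y^2/2}$ there.

Put $h=n^{-2\varepsilon}$, and consider the cells $[jh,(j+1)h)$ within distance one of $J$. A given center falls in the cell with left endpoint $y$ with probability $n^{-2\varepsilon+o(1)}e^{-y^2/2}$. For large $n$ we have $\lceil n^{3\varepsilon}e^{y^2/2}\rceil\le L$. The probability that the cell contains no center $Y_l$ with
$$l\le\lceil n^{3\varepsilon}e^{y^2/2}\rceil\tag{5}$$
is therefore at most $\exp(-n^{\varepsilon+o(1)})$. By a union bound, every cell contains such a center with probability tending to one. Condition on the centers on this event, and select one such center in each cell.

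Let $d=\lceil1/\varepsilon\rceil$. For $y\in J$ in cell $j$, let $y_1,\dots,y_d$ be the selected centers in cells $j+2,j+4,\dots,j+2d$. They are at least $h$ apart and lie within $(2d+1)h$ of $y$. So their Lagrange basis polynomials satisfy $|\ell_i(y)|\le C$, where constants now depend only on $d$. Interpolation is exact for polynomials of degree below $d$, which means that
$$\sum_i\ell_i(y)=1,\qquad\sum_i\ell_i(y)(y_i-y)^k=0\quad(1\le k<d).$$
Expand each $f_\delta(\cdot-y_i)$ about $y$ by Taylor's formula, and use $\|f_\delta^{(d)}\|_1=C\delta^{-d}$. We obtain
$$\Big\|f_\delta(\cdot-y)-\sum_i\ell_i(y)f_\delta(\cdot-y_i)\Big\|_1\le C(h/\delta)^d\le C/n .$$
Integrate against $\nu$ over $J$ and collect the coefficient of each center. This produces real numbers $w_l$, depending only on $v$ and the centers, such that
$$\Big\|g-\sum_lw_lf_\delta(\cdot-Y_l)\Big\|_1\le Cn^{r-1}\to0 .\tag{6}$$
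By (5), the centers used for $y$ have indices at most $n^{3\varepsilon+o(1)}e^{y^2/2}$. Therefore
$$\sum_l\frac{|w_l|}{\lambda_l}\le\int_J\nu(y)\,\frac{n^{3\varepsilon+o(1)}e^{y^2/2}}{n^{1-\varepsilon}}\,dy\le n^{r-1+4\varepsilon+o(1)}\to0 .\tag{7}$$
In particular, all $B_l+w_l$ are positive for large $n$.

Given $B=(B_l)$, the screen and the inner points together form a Poisson process with intensity $g+\sum_lB_lf_\delta(\cdot-Y_l)$. The total variation distance between two Poisson processes is at most the $L^1$ distance between their intensities. By (6), this process is within $o(1)$ of a screen with weights $B+w$. The laws of $B+w$ and $B$ are at total variation distance at most $\sum_l|w_l|/\lambda_l$, which is $o(1)$ by (7). Adding the outer points, padding and permuting cannot increase the distance. This completes Step 3.

*Step 4: conclusion.* Every correlation-free test $\varphi$ satisfies
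$$1-\alpha\le E_{\mathsf P_0}(1-\varphi)\le E_{\mathsf P_1}(1-\varphi)+o(1)\le\rho^{-1/2}E_{\mathsf P_2}(1-\varphi)+o(1).$$
By Step 2, its largest type II error over $\mathcal A_n$ is at least $\sqrt\rho\,(1-\alpha)-o(1)$. So it is not consistent.

**Lower bound in (c).** Let $\tau<1-\kappa$. Fix $\kappa'\in(\kappa,1-\tau)$ and a constant $\delta>0$ with $\delta^2<\min(a,\tau)$. Put $\omega=\sqrt{1-\delta^2}$, and let $Z,\zeta_1,\dots,\zeta_n$ be independent standard normal variables. We compare two models.

- In the *alternative*, $\lceil n^\kappa\rceil$ uniformly chosen coordinates equal $\mu_0+Z$, and the others equal $\omega Z+\delta\zeta_i$. Since $\delta^2<a$, this is a mixture over $\mathcal A_n$ for large $n$.
- In the *null*, each coordinate independently equals $\zeta_i$ with probability $\pi_0=1/\log n$, and equals $\omega Z+\delta\zeta_i$ otherwise. This is a mixture of null laws.

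Let $H_z$ and $\Psi$ be the distribution functions of $|\omega z+\delta\zeta_1|$ and $|\zeta_1|$, and let bars denote survival functions. Put $\pi_1=n^{\kappa'-1}$. Fix $\eta>0$ and $z\ne0$, and let $z'=(1+\eta)z$. We claim that for large $n$ and all $x\ge0$,
$$(1-\pi_0)\bar H_{z'}(x)+\pi_0\bar\Psi(x)\ \ge\ (1-\pi_1)\bar H_z(x)+\pi_11\{x<\mu_0+z\}.\tag{8}$$

Because $\delta<1$, there is a constant $x_0$ such that $\bar\Psi\ge2\bar H_{z'}$ on $[x_0,\infty)$. On that range the left side of (8) is at least $\bar H_z(x)+\pi_0\bar\Psi(x)/2$. This suffices, since $\pi_0\bar\Psi(\mu_0+z)/2=n^{-\tau+o(1)}\ge\pi_1$.

On $[0,x_0]$, the left side minus the right side is at least
$$H_z(x)-H_{z'}(x)-\pi_0\Psi(x)-\pi_1H_z(x).$$
Both $H_z(x)$, for $x>0$, and $H_z'(0)$ are strictly decreasing in $|z|$. Hence $H_z(x)-H_{z'}(x)\ge c_0x$ on $[0,x_0]$ for some $c_0>0$. The last two terms are $o(1)\,x$ uniformly. This proves (8).

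Given $Z=z'$, the absolute scores in the null model are independent, with the left side of (8) as their survival function. They can therefore be coupled to dominate independent variables that equal $\mu_0+z$ with probability $\pi_1$ and follow $H_z$ otherwise. With probability tending to one, at least $\lceil n^\kappa\rceil$ of these variables equal $\mu_0+z$. Keep a uniformly chosen $\lceil n^\kappa\rceil$ of them and redraw the surplus from $H_z$. Since $\delta^2<\tau$, all redrawn values are below $\mu_0+z$ with probability tending to one. The result has the law of the absolute scores in the alternative given $Z=z$.

For a monotone test $\varphi$, it follows that
$$E_{\rm alt}(\varphi\mid Z=z)\le E_{\rm null}\{\varphi\mid Z=(1+\eta)z\}+o(1).$$
Integrating over $z$ by bounded convergence gives
$$E_{\rm alt}\,\varphi\le\alpha+d_{TV}\{N(0,1),N(0,(1+\eta)^2)\}+o(1).$$
Letting $\eta\downarrow0$ completes the proof. ∎

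### A.5 Proof of Theorem 5

Choose $\max(\sqrt a,\sqrt\tau)<x<y<\sqrt\tau+\sqrt\beta$. Put $t=n^{-x^2}$, $u=n^{-y^2}$ and $\gamma(w)=\beta-(w-\sqrt\tau)^2$. Then $\gamma(x)>\gamma(y)>0$. The expected numbers of signal $p$-values below $t$ and $u$ are $n^{\gamma(x)+o(1)}$ and $n^{\gamma(y)+o(1)}$. The variance of the second count is at most $d_0+1$ times its mean.

By (4), with probability tending to one no null $p$-value is below $t$. Also $\max_i\log(1/p_i)=O_P(\log n)$. For any $\varepsilon>0$, Markov's and Chebyshev's inequalities therefore give
$$M(t)\le n^{\gamma(x)+\varepsilon},\qquad N(u)\ge n^{\gamma(y)-\varepsilon}$$
with probability tending to one. Take $k=2^l\in[n^{\gamma(x)+\varepsilon},2n^{\gamma(x)+\varepsilon})$. On this event, for large $n$, we have $t_k\ge t\ge eu$ and $D(t_k)\ge N(u)/(eu)$. Hence
$$T_k\le\frac{e^2ku}{tN(u)}\le2e^2\,n^{-2\sqrt\tau\,(y-x)+2\varepsilon}.$$
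For small $\varepsilon$ the exponent is negative. Since $l=O(\log n)$, it follows that $p_{SC}\to0$ in probability. ∎
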